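\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\G}{\mathcal{G}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\CA}{\mathsf{CA}}
\newcommand{\GI}{\mathsf{P}}
\newcommand{\Rel}{\mathcal{R}}
\newcommand{\Pow}{\mathcal{P}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\sol}{\mathsf{sol}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\hh}{\widehat{h}}
\newcommand{\cov}{\lhd}

\title{The Finite Model Property for Kleene Algebra\\ without Induction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

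\begin{abstract}
Kleene algebra (KA) has the \emph{finite model property} (FMP): an equation that does not follow from its laws fails in a finite KA. This theorem is due to Palka (2005), and Kapp\'e (2025) proved it by elementary means, using only the left-handed induction rule. Without induction, the standard laws for the star are Conway's three identities, to which one adds an identity for each group in some class $\G$ of finite groups. Krob (1991) showed that the class of all finite groups restores completeness. Smaller classes give a continuum of weaker theories.

We prove that \emph{every} one of these theories has the FMP. The countermodels have doubly exponential size, which is unavoidable. When $\G$ contains all finite groups they are KAs, so that the theorems of Palka, Kapp\'e and Krob form the top case of our result. It also follows that provability from Conway's identities, or from his classical axioms, is decidable and \textsc{pspace}-complete.

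We then ask whether the FMP holds when arbitrary valid identities are added. It does not: each incomplete theory above can be extended by a single identity of KA to a theory that lacks the FMP and is undecidable.
\end{abstract}

\section{Introduction}

The laws of Kleene algebra (KA) prove exactly the valid equations between regular expressions~\cite{kozen94,krob}. Palka~\cite{palka} deduced from this that each unprovable equation is refuted by a finite KA. Kapp\'e~\cite{kappe} gave a direct proof of this \emph{finite model property} (FMP), in which the countermodel consists of sets of relations on the states of an automaton. His proof applies to left-handed KAs~\cite{ddp,kozensilva}, which have only one of the two usual induction rules.

Induction is a strong principle, and much of the algebra of regular expressions can be developed without it. Three identities of Conway~\cite{conway} are enough to define the star of a matrix and to prove Kleene's theorem~\cite{bebook}. They are not complete, and no finite set of identities is~\cite{redko,conway}. Conway therefore attached an identity to each finite group, and Krob~\cite{krob} proved that these identities supply everything that is missing. Every class $\G$ of finite groups thus determines a theory between Conway's identities and KA. For instance, the cyclic groups give Conway's \emph{classical axioms}.

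How can one tell that an equation is \emph{not} provable in such a theory? Comparing languages no longer helps. Conway separated particular equations by means of particular finite algebras, and it is natural to ask whether a finite algebra can always be found. For the related setting of fixed point operations in Lawvere theories, Bern\'atsky and \'Esik~\cite{bernatsky} and \'Esik~\cite{esikpower} described the free models of the Conway identities with any collection of group identities, and obtained decision procedures. Those theories have no idempotent sum and no distributive laws, so their results do not decide provability for regular expressions. We know of no earlier FMP or decision procedure for any of the incomplete theories considered here.

Our first and main contribution is the FMP for every class $\G$. We keep the carrier of Kapp\'e's model and change its star, so that it records the counting that the axioms cannot do. When $\G$ is the class of all finite groups, nothing is recorded and the model is a KA. In this case the argument yields Kapp\'e's theorem together with a short proof of Krob's. For the other classes it yields a decision procedure whenever one can exist. For Conway's identities and for the classical axioms the procedure runs in polynomial space, which is optimal.

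Our second contribution concerns the strongest statement that one might hope for, namely that the FMP holds for \emph{every} equational theory between Conway's identities and KA. We refute this, and show that it fails above each incomplete theory in the hierarchy.

Several of our tools have a history. The plan of bounding an expression by a sum indexed by its value in a finite model is Kapp\'e's. Our operation $\sharp$ is modelled on the stabilization of Leung and Simon~\cite{leung,simon}, and we bound its nesting as is done for distance automata~\cite{leung,kirsten}. The case distinction in our central induction goes back to Krohn--Rhodes theory, and is used in a similar form in work on first-order logic and pointlike sets~\cite{wilke,placezeitoun,goolsteinberg}. The counterexample adapts Jackson's use of flat algebras to turn implications into identities~\cite{jackson}.

\smallskip
Section~\ref{sec:prelim} introduces the axioms and states the results. Section~\ref{sec:models} builds models from monoids, and Section~\ref{sec:automata} recalls the passage from expressions to automata. Section~\ref{sec:transformations} studies relations on the states of an automaton and contains the central lemma. Section~\ref{sec:fmp} proves the FMP and the complexity bounds, and Section~\ref{sec:failure} gives the counterexample. Section~\ref{sec:discussion} lists what remains open.

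\section{Preliminaries}\label{sec:prelim}

In an idempotent semiring we write $x\le y$ for $x+y=y$. Following~\cite{kappe}, a \emph{Kleene algebra} is an idempotent semiring with an operation ${}^*$ such that $1+xx^*=x^*$, and such that $x+yz\le z$ implies $y^*x\le z$. We replace these two laws by identities.

\begin{definition}
A \emph{Conway algebra} (CA) is an idempotent semiring with an operation ${}^*$ satisfying
\[
(x+y)^*=(x^*y)^*x^*,\qquad (xy)^*=1+x(yx)^*y,\qquad 1^*=1.
\]
The first two laws are called \emph{sum-star} and \emph{product-star}. We write $x^+$ for $xx^*$.
\end{definition}

These are the Conway semirings of~\cite{bebook} in which $1^*=1$. It is well known that every KA is a CA~\cite{boffa,kozensilva}. The following laws will be used freely.

\begin{lemma}\label{lem:basic}
In every CA:
\begin{enumerate}
\item $x^*=1+xx^*=1+x^*x$ and $(xy)^*x=x(yx)^*$;
\item the star is monotone, and $(1+x)^*=x^{**}=x^*x^*=x^*$;
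\item $(x+y)^*=y^*(x^+y^+)^*x^*$.
\end{enumerate}
\end{lemma}
\begin{proof}
The first two equations are instances of product-star, and $(xy)^*x=x+x(yx)^*yx=x(yx)^*$. Sum-star gives $(x+y)^*\ge x^*$, as well as $(1+x)^*=x^*$ and $(x+1)^*=x^{**}x^*$. Hence $x^{**}=1+x^{**}x^*=x^*$, and so $x^*x^*=x^*$. Finally, $(x+y)^*=(y^*x)^*y^*=y^*(x+xy^+)^*=y^*(x^+y^+)^*x^*$.
\end{proof}

We rely on the following standard facts about matrices (see~\cite{conway,bebook}, or~\cite[Section~3]{be09}). The star of a CA extends to square matrices indexed by finite sets, and commutes with renaming of indices. Sum-star holds for square matrices, and product-star holds for rectangular ones. For every partition of the index set into two blocks,
\begin{equation}\label{eq:block}
\begin{pmatrix}A&B\\C&D\end{pmatrix}^{\!*}=
\begin{pmatrix}U&UBD^*\\VCA^*&V\end{pmatrix},
\qquad U=(A+BD^*C)^*,\quad V=(D+CA^*B)^*.
\end{equation}
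In particular, the $Q\times Q$ matrices over a CA form a CA. We call a subset of a CA \emph{additive} if it contains $0$ and is closed under $+$.

\begin{lemma}\label{lem:matrix}
Let $\M$ be a $Q\times Q$ matrix over a CA.
\begin{enumerate}
\item $\M(p,q)\le\M^*(p,q)$ and $\M^*(p,q)\M^*(q,r)\le\M^*(p,r)$. Also, $\M^*(p,p)$ is its own star.
\item Let $I_{pq}$ be additive sets such that $I_{pq}I_{qr}\subseteq I_{pr}$ and each $I_{pp}$ is closed under star. If $\M(p,q)\in I_{pq}$ for all $p,q$, then $\M^*(p,q)\in I_{pq}$ for all $p,q$.
\end{enumerate}
\end{lemma}
\begin{proof}
The inequalities say that $\M\le\M^*$ and $\M^*\M^*\le\M^*$. By~\eqref{eq:block} with first block $\{p\}$, the entry $\M^*(p,p)$ is a star, and $x^{**}=x^*$. The second claim follows from~\eqref{eq:block} by induction on $|Q|$.
\end{proof}

\begin{definition}
Let $G$ be a finite group. Take a variable $x_g$ for each $g\in G$, and let $\M_G(g,k)=x_{g^{-1}k}$. The \emph{group identity} $\GI(G)$ is
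\[
\Bigl(\sum_{g\in G}x_g\Bigr)^{*}=\sum_{g\in G}\M_G^*(1,g).
\]
For a class $\G$ of finite groups, $\CA_\G$ is the variety of CAs that satisfy $\GI(G)$ for all $G\in\G$.
\end{definition}

Thus $\CA_\emptyset$ consists of all CAs. When $\G$ is the class of cyclic groups, $\CA_\G$ is also defined by Conway's classical axioms, which add to the laws of a CA the identities $x^*=(x^m)^*(1+x+\dots+x^{m-1})$ for $m\ge2$~\cite{conway,krob}.

It is convenient to restate $\GI(G)$ without matrices. A \emph{$G$-grading} of a CA is a family $(I_g)_{g\in G}$ of additive sets such that $I_gI_k\subseteq I_{gk}$ and $I_1$ is closed under star.

\begin{lemma}\label{lem:grading}
For a CA $K$ and a finite group $G$, the following are equivalent.
\begin{enumerate}
\item[(a)] $K$ satisfies $\GI(G)$.
\item[(b)] For every $G$-grading of $K$, the set of sums $\sum_g y_g$ with $y_g\in I_g$ is closed under star.
\item[(c)] If $y_1^*=y_1$ and $y_gy_k\le y_{gk}$ for all $g,k\in G$, then $(\sum_g y_g)^*=\sum_g y_g$.
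\end{enumerate}
\end{lemma}
\begin{proof}
To obtain (b) from (a), apply Lemma~\ref{lem:matrix}(2) to $\M_G$ and the sets $I_{g^{-1}k}$. To obtain (c) from (b), take $I_g=\{z: z\le y_g\}$. Now assume (c), and put $y_g=\M_G^*(1,g)$. As $\M_G$ is invariant under left translation of the indices, $\M_G^*(g,gk)=y_k$. By Lemma~\ref{lem:matrix}(1), the premises of (c) hold and $x_g\le y_g$, so $(\sum_g x_g)^*\le\sum_g y_g$. The converse inequality is Lemma~\ref{lem:matrix}(2), with every set equal to $\{z:z\le(\sum_g x_g)^*\}$.
\end{proof}

In a KA, the sum $y$ in (c) satisfies $1+yy\le y$, and hence $y^*\le y$. So every KA belongs to every $\CA_\G$.

\emph{Expressions} are terms built from letters using $0,1,+,\cdot$ and ${}^*$. We regard words as expressions, and a finite set of letters as the sum of its members. A map $h$ from letters to an algebra extends to a map $\hh$ on expressions. We write $e\equiv_\G f$ if $e=f$ holds throughout $\CA_\G$, or equivalently, is derivable from its axioms. We write $e\leqq_\G f$ for $e+f\equiv_\G f$. We can now state the main result.

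\begin{theorem}[finite model property]\label{thm:fmp}
Let $\G$ be any class of finite groups, and let $e$ and $f$ be expressions with at most $n$ occurrences of letters each. If $e\not\equiv_\G f$, then $e=f$ fails in a member of $\CA_\G$ with at most $2^{2^{(n+1)^2}}$ elements.
\end{theorem}

Recall that a group \emph{divides} $G$ if it is a quotient of a subgroup of $G$. We call $\G$ \emph{full} if every finite simple group divides a member of $\G$.

\begin{theorem}[complexity]\label{thm:complexity}
Let $\G$ be a class of finite groups.
\begin{enumerate}
\item The relation $\equiv_\G$ is decidable if and only if one can decide whether a given finite simple group divides a member of $\G$.
\item It is always \textsc{pspace}-hard. It is \textsc{pspace}-complete if $\G$ is finite (possibly empty) or is the class of cyclic groups.
\item There are equations of size $O(n)$ that fail in $\CA_\G$, but hold in every CA with fewer than $2^{2^n}$ elements.
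\end{enumerate}
\end{theorem}

For full $\G$, every identity of KA already holds in $\CA_\G$ (Corollary~\ref{cor:krob}), so adding such identities changes nothing. In all other cases, it can destroy the FMP.

\begin{theorem}[failure of the FMP]\label{thm:failure}
If $\G$ is not full, there is an identity, valid in all KAs, that defines a subvariety $\mathcal V$ of $\CA_\G$ with the following properties. Some equation holds in all finite members of $\mathcal V$ but not in $\mathcal V$, and the equational theory of $\mathcal V$ is undecidable.
\end{theorem}

\section{Model theory}\label{sec:models}

Fix a class $\G$. We say that $\G$ is \emph{trivial} if it contains no nontrivial group. A finite group is \emph{wild} if none of its nontrivial quotients divides a member of $\G$. Intuitively, the axioms are of no help in computing products in a wild group. If $\G$ is trivial then all finite groups are wild, and if $\G$ is full then only the trivial group is.

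The subsets of a monoid form a KA in which $X^*$ is the submonoid generated by $X$~\cite{palka}. We will make the star larger, by adding an extra element whenever this submonoid contains one of a designated family of sets. Below, a \emph{group in} a monoid is a subsemigroup that is a group; its unit may be any idempotent.

\begin{definition}
A \emph{frame} is a monoid $M$, together with a family $\W$ of subsets of $M$ and an element $W^\sharp\in M$ for each $W\in\W$. We require that $\{1\}^\sharp=1$ if $\{1\}\in\W$, and that each $W\in\W$ satisfies at least one of the following.
\begin{enumerate}
\item[(G)] $W$ is a wild group in $M$. If its unit is $ab$, then $bWa\in\W$ and $W^\sharp=a(bWa)^\sharp b$.
\item[(S)] $\G$ is trivial and $W$ is a singleton. If $W=\{ab\}$, then $\{ba\}\in\W$ and $W^\sharp=a\{ba\}^\sharp b$.
\end{enumerate}
A set $T\subseteq M$ is \emph{closed} if $TT\subseteq T$, and $W^\sharp\in T$ for every $W\in\W$ with $W\subseteq T$. For $X\subseteq M$, let $X^*$ be the least closed set that contains $X\cup\{1\}$.
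\end{definition}

\begin{lemma}\label{lem:closed}
In a frame, the following hold.
\begin{enumerate}
\item If $C$ is closed and $BA\subseteq C$, then $ACB$ is closed.
\item If $U$ and $I$ are closed and $UI\cup IU\subseteq I$, then $U\cup I$ is closed.
\end{enumerate}
\end{lemma}
\begin{proof}
In both cases, closure under products is clear. Let $W\in\W$.

Suppose that $W\subseteq ACB$. Choose $a\in A$, $c\in C$ and $b\in B$ such that $acb$ is the unit of $W$ in case (G), or its only element in case (S). Let $W'$ be $bWac$ or $\{bac\}$, respectively. Then $W'\in\W$, and $W'\subseteq C$ because $BA\subseteq C$. Therefore $W^\sharp=ac\,W'^\sharp\,b\in ACB$.

Suppose that $W\subseteq U\cup I$. If $W$ is not contained in $U$, it contains some $w\in I$. Then $W=\{w\}$ or $W=wW$, and in both cases $W\subseteq I$. So $W^\sharp$ lies in $U$ or in $I$.
\end{proof}

\begin{lemma}\label{lem:model}
If $M$ is a frame, then $\Pow(M)$, with union, pointwise product and the star defined above, belongs to $\CA_\G$.
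\end{lemma}
\begin{proof}
We have an idempotent semiring, and $1^*=1$ because $\{1\}$ is closed.

For product-star, the set $\{1\}\cup X(YX)^*Y$ is closed by Lemma~\ref{lem:closed}. It contains $XY$, so it contains $(XY)^*$. By symmetry $(YX)^*\subseteq\{1\}\cup Y(XY)^*X$. Hence $X(YX)^*Y\subseteq XY\cup XY(XY)^*XY\subseteq(XY)^*$.

For sum-star, put $U=X^*$ and $I=UY(UY)^*U$. By product-star, $(UY)^*U=U\cup I$. The set $I$ is closed by Lemma~\ref{lem:closed}(1), with $A=UY$ and $B=U$. Thus $U\cup I$ is closed by Lemma~\ref{lem:closed}(2). It contains $1$, $X$ and $Y$, so $(X\cup Y)^*\subseteq(UY)^*U$. Conversely, the closed monoid $(X\cup Y)^*$ contains $U$ and $UY$, and therefore $(UY)^*U$.

For $G\in\G$ we check Lemma~\ref{lem:grading}(c), which is immediate if $G$ is trivial. Let $G$ be nontrivial, and suppose that $Y_1^*=Y_1$ and $Y_gY_k\subseteq Y_{gk}$. The union $Y$ of the sets $Y_g$ is a submonoid, and we must show that it is closed. Let $W\in\W$ with $W\subseteq Y$. As $\G$ is not trivial, $W$ is a wild group. The set
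\[
L=\{(w,g)\in W\times G: w\in Y_g\}
\]
is a nonempty subsemigroup of a finite group, hence a subgroup, and it projects onto $W$. The kernel of $L\to G$ projects onto $W\cap Y_1$. So $W\cap Y_1$ is normal in $W$, and the quotient divides $G$. Since $W$ is wild, $W\subseteq Y_1$, and thus $W^\sharp\in Y_1$.
\end{proof}

\begin{example}\label{ex:conway}
The following is a variant of Conway's countermodels~\cite{conway}. Let $S$ be a finite simple group that divides no member of $\G$. Adjoin an absorbing element $\gamma$ to $S$, and put $\W=\{S\}$ and $S^\sharp=\gamma$. This is a frame. For $x_s=\{s\}$, the left side of $\GI(S)$ contains $\gamma$. The right side does not, because $\M_S^*(s,s')\subseteq\{s^{-1}s'\}$ by Lemma~\ref{lem:matrix}(2). So $\GI(S)$ fails in $\CA_\G$. In particular, different sets of groups of prime order give different theories.
\end{example}

\section{Automata}\label{sec:automata}

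An \emph{automaton} consists of a finite set $Q$ of states, a relation $\delta_a$ on $Q$ for each letter $a$, a set $Q_0\subseteq Q$ of initial states, and a final state $q_f$. Only finitely many $\delta_a$ may be nonempty. Its \emph{matrix} $\M$ has as its $(p,q)$ entry the sum of all letters $a$ with $p\mathrel{\delta_a}q$. We write $\sol(p,q)$ for the expression $\M^*(p,q)$.

Without induction we cannot speak of least solutions, but Kleene's theorem is still available~\cite{conway,bebook}. We include the usual proof because we need the number of states.

\begin{lemma}\label{lem:kleene}
Given an expression $f$ with $n$ occurrences of letters, one can construct in polynomial time an automaton with $n+1$ states such that $f\equiv_\emptyset\sum_{p\in Q_0}\sol(p,q_f)$.
\end{lemma}
\begin{proof}
By induction we write $f$ as $c+\alpha\N^*\beta$. Here $c\in\{0,1\}$, the row $\alpha$ has $n$ entries from $\{0,1\}$, and the entries of the matrix $\N$ and the column $\beta$ are sums of letters. The constants have dimension zero, and a letter $a$ equals $0+1\cdot0^*\cdot a$. If $f$ and $f'$ are in this form, then~\eqref{eq:block} gives
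\begin{align*}
f+f'&=(c+c')+\begin{pmatrix}\alpha&\alpha'\end{pmatrix}\begin{pmatrix}\N&0\\0&\N'\end{pmatrix}^{\!*}\begin{pmatrix}\beta\\\beta'\end{pmatrix},\\
ff'&=cc'+\begin{pmatrix}\alpha&c\alpha'\end{pmatrix}\begin{pmatrix}\N&\beta\alpha'\\0&\N'\end{pmatrix}^{\!*}\begin{pmatrix}\beta c'\\\beta'\end{pmatrix}.
\end{align*}
Moreover, $f^*=(\alpha\N^*\beta)^*=1+\alpha\N^*(\beta\alpha\N^*)^*\beta=1+\alpha(\N+\beta\alpha)^*\beta$. At the end, add a last state $q_f$, let $\M=\bigl(\begin{smallmatrix}\N&\beta\\0&0\end{smallmatrix}\bigr)$, and let $Q_0$ be the support of $(\alpha\;\,c)$. The last column of $\M^*$ consists of $\N^*\beta$ followed by $1$, which proves the claim.
\end{proof}

For the next section we fix an expression $f$ and this automaton. A relation on $Q$ is \emph{accepting} if it relates some initial state to $q_f$.

\section{Transformations}\label{sec:transformations}

Let $\Rel(Q)$ be the monoid of relations on $Q$, with composition written as juxtaposition and unit $\id$. We first turn it into a frame.

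\begin{definition}
For $D\in\Rel(Q)$, let $p\mathrel{D^\sharp}q$ if some $D$-path from $p$ to $q$, possibly of length zero, visits a state $r$ with $r\mathrel Dr$. Let $\W$ consist of the wild groups in $\Rel(Q)$ and, if $\G$ is trivial, of all singletons as well. For $W\in\W$, put $W^\sharp=(\bigcap W)^\sharp$.
\end{definition}

The idea is that a path which cannot keep track of products in $W$ must wait in a state where all elements of $W$ have a loop.

\begin{lemma}\label{lem:sharp}
Let $W\in\W$.
\begin{enumerate}
\item $W^\sharp$ is idempotent, and $wW^\sharp=W^\sharp=W^\sharp w$ for all $w\in W$.
\item If $W$ is a group, then $\bigcap W$ is transitive, and $W^\sharp$ is the largest idempotent contained in it.
\end{enumerate}
Furthermore, $\Rel(Q)$ is a frame.
\end{lemma}
\begin{proof}
Let $D=\bigcap W$. Paths can be concatenated, split at $r$, and lengthened at $r$. Hence $D^\sharp$ is idempotent and $DD^\sharp=D^\sharp=D^\sharp D$. This proves (1) for singletons.

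Let $W$ be a group and $w\in W$. For all $v\in W$ we have $wD\subseteq w(w^{-1}v)=v$, so $wD\subseteq D$. Then $wD^\sharp=wDD^\sharp\subseteq DD^\sharp\subseteq wD^\sharp$, which gives $wD^\sharp=D^\sharp$. The other equation is symmetric. Next, $DD\subseteq wD\subseteq D$, so $D$ is transitive and $D^\sharp=DD^\sharp\subseteq D$. If $F\subseteq D$ is idempotent and $p\mathrel Fq$, then there is an $F$-path of length $|Q|$ from $p$ to $q$. It repeats a state $r$, so $r\mathrel Fr$ and $p\mathrel{D^\sharp}q$. This proves (2).

Clearly $\{\id\}^\sharp=\id$. For (S), consider paths that alternate $a$-steps and $b$-steps, starting with $a$ and ending with $b$. Both $(ab)^\sharp$ and $a(ba)^\sharp b$ relate $p$ to $q$ exactly when some such path from $p$ to $q$ has two consecutive steps that return to the same state.

For (G), let $W$ have unit $E=ab$, and put $W'=bWa$. The map $w\mapsto bwa$ is an isomorphism from $W$ to $W'$, with inverse $w'\mapsto aw'b$. So $W'$ is a wild group. Its unit $E'=bEa$ satisfies $E'ba=E'$. By (1) we get $W^\sharp ab=W^\sharp$ and $W'^\sharp ba=W'^\sharp$. Therefore $bW^\sharp a$ and $aW'^\sharp b$ are idempotent. By (2) they are contained in $\bigcap W'$ and $\bigcap W$, and hence in $W'^\sharp$ and $W^\sharp$, respectively. We conclude that $W^\sharp=ab\,W^\sharp\,ab\subseteq aW'^\sharp b\subseteq W^\sharp$.
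\end{proof}

We write $\K_f$ for the finite algebra $\Pow(\Rel(Q))\in\CA_\G$ given by Lemma~\ref{lem:model}, and interpret letters in it by $h(a)=\{\delta_a\}$.

\begin{lemma}\label{lem:accepting}
Every relation in $\hh(f)$ is accepting.
\end{lemma}
\begin{proof}
Let $I_{pq}$ consist of the sets of relations all of whose members contain $(p,q)$. These families are additive, and $I_{pq}I_{qr}\subseteq I_{pr}$. The relations containing $(p,p)$ form a closed submonoid, so $I_{pp}$ is closed under star. Since $\hh(\M(p,q))\in I_{pq}$, Lemma~\ref{lem:matrix}(2) gives $\hh(\sol(p,q))\in I_{pq}$. Now apply Lemma~\ref{lem:kleene} in the CA $\K_f$.
\end{proof}

We next relate $\K_f$ to provability. For the rest of this section we calculate with expressions modulo $\equiv_\G$, which form an algebra in $\CA_\G$.

\begin{definition}
An expression $x$ \emph{fits} a relation $R$ if $x\le\sol(p,q)$ whenever $p\mathrel Rq$. A set $X\subseteq\Rel(Q)$ \emph{covers} $x$, written $x\cov X$, if $x\le\sum_{R\in X}x_R$ for some expressions $x_R$ such that $x_R$ fits $R$.
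\end{definition}

The expressions covered by $X$ form a downward closed additive set, which grows with $X$. By Lemma~\ref{lem:matrix}(1), a letter $a$ fits $\delta_a$ and $1$ fits $\id$. By the same lemma, if $x$ fits $R$ and $y$ fits $R'$, then $xy$ fits $RR'$. Hence $x\cov X$ and $y\cov Y$ imply $xy\cov XY$. Finally, if $x$ fits $R$ and $r\mathrel Rr$, then
\begin{equation}\label{eq:loop}
x^*\le\sol(r,r)^*=\sol(r,r).
\end{equation}

In a KA one would bound a star by the induction rule. The next lemma takes its place.

\begin{lemma}\label{lem:key}
If $T\subseteq\Rel(Q)$ is closed and $x\cov T$, then $x^+\cov T$.
\end{lemma}
\begin{proof}
We use induction on $|T|$, so assume the lemma for all closed proper subsets of $T$. The proof has three steps.

\medskip\noindent\emph{Step 1: if $G\subseteq T$ is a group and $x\cov G$, then $x^+\cov T$.}

Suppose first that $G$ is wild, so that $G^\sharp\in T$. The expression $x$ fits $D=\bigcap G$. If $p\mathrel{G^\sharp}q$, then by transitivity of $D$ there is a state $r$ with $p\mathrel Dr\mathrel Dr\mathrel Dq$. By~\eqref{eq:loop}, $xx^*x\le\sol(p,q)$. So $xx^*x$ fits $G^\sharp$, and $x^+=x+xx^*x\cov T$.

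Suppose now that $G$ is not wild. Then there are $H\in\G$, a subgroup $H_0$ of $H$, a nontrivial group $S$, and surjective homomorphisms $\varphi:G\to S$ and $\psi:H_0\to S$. For $s\in S$, put
\[
T_s=\{R\in T: R\subseteq g\text{ for some }g\in G\text{ with }\varphi(g)=s\}.
\]
Then $T_sT_{s'}\subseteq T_{ss'}$. Since $\G$ is not trivial, every $W\in\W$ is a group, and $W^\sharp$ is contained in each member of $W$. Hence $T_1$ is closed.

We claim that $T_1\ne T$. Let $E$ be the unit of $G$, and suppose that $g\subseteq g'$ in $G$. Then $u=g^{-1}g'$ satisfies $E\subseteq u\subseteq u^2\subseteq\dots\subseteq u^{|G|}=E$, so $g=g'$. Thus no $g$ with $\varphi(g)\ne1$ lies in $T_1$, which proves the claim.

For $k\in H$, define
\[
I_k=\begin{cases}
\{y: y\le1+y'\text{ for some }y'\cov T_1\}&\text{if }k=1,\\
\{y: y\cov T_{\psi(k)}\}&\text{if }k\in H_0\setminus\{1\},\\
\{0\}&\text{otherwise.}
\end{cases}
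\]
These sets are additive, and $I_kI_l\subseteq I_{kl}$. If $y\le1+y'$ with $y'\cov T_1$, then $y^*\le1+y'^+$, and $y'^+\cov T_1$ by the induction hypothesis. So we have an $H$-grading. An expression that fits $g\in G$ lies in $I_k$ whenever $\psi(k)=\varphi(g)$. Hence $x$ is below a sum of members of the sets $I_k$. By Lemma~\ref{lem:grading}(b) the same is true of $x^*$. Thus $x^*\le1+y$ for some $y\cov T$, and $x^+\le x+xy\cov T$.

\medskip\noindent\emph{Step 2: if $R\in T$ and $x$ fits $R$, then $x^+\cov T$.}

Suppose first that $\G$ is trivial, so that $R^\sharp\in T$. Let $n=|Q|$. If $p\mathrel{R^\sharp}q$, then $p\mathrel{R^i}r\mathrel Rr\mathrel{R^j}q$ for some $r$ and some $i,j<n$. By~\eqref{eq:loop}, $x^{2n}x^*\le x^ix^*x^j\le\sol(p,q)$. So $x^{2n}x^*$ fits $R^\sharp$, and
\[
x^+=x+\dots+x^{2n-1}+x^{2n}x^*\cov T.
\]

Otherwise, some $H\in\G$ has an element $k$ of order $m\ge2$. Given any $y$, put $I_{k^i}=\{z:z\le(y^m)^*y^i\}$ for $0\le i<m$, and $I_l=\{0\}$ for all other $l\in H$. Since $y$ commutes with $(y^m)^*$, this is an $H$-grading, and $y\in I_k$. Lemma~\ref{lem:grading}(b) gives $y^*\le(y^m)^*(1+\dots+y^{m-1})$. Applying this to $x,x^m,x^{m^2},\dots$ in turn, we find that
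\[
x^+\le(x^N)^*(x+\dots+x^N)
\]
for every power $N$ of $m$. For large $N$, the positive powers of $R^N$ form a group in $T$. As $x^N$ fits $R^N$, Step~1 gives $(x^N)^+\cov T$. Hence $x^+\cov T$.

\medskip\noindent\emph{Step 3: if $X\subseteq T$ and $x\cov X$, then $x^+\cov T$.}

We use a second induction, on $|X|$. If $X$ is empty, then $x=0$. Suppose that $RT\ne T$ for some $R\in X$. The set $RT$ is a subsemigroup of $T$. It is closed, because $W\subseteq RT$ implies $W^\sharp=wW^\sharp\in RT\cdot T\subseteq RT$ for any $w\in W$. Write $x\le y+z$, where $y$ fits $R$ and $z\cov X\setminus\{R\}$. We have $y^+\cov T$ by Step~2, and $z^+\cov T$ by the second induction. Therefore
\[
y^+z^+=y(z^++y^+z^+)\cov RT,
\]
and the first induction gives $(y^+z^+)^+\cov RT$. By Lemma~\ref{lem:basic}(3),
\[
x^+\le(y+z)(1+z^+)\bigl(1+(y^+z^+)^+\bigr)(1+y^+)\cov T.
\]
If $TR\ne T$ for some $R\in X$, we argue symmetrically, using $z^+y^+\cov TR$ and $(y+z)^*=y^*(z^+y^+)^*z^*$.

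In the remaining case, left and right multiplication by each $R\in X$ permute $T$. The semigroup generated by $X$ is then finite and cancellative, so it is a group, and Step~1 applies. Taking $X=T$ completes the proof.
\end{proof}

\begin{lemma}\label{lem:cover}
For every expression $e$, we have $e\cov\hh(e)$.
\end{lemma}
\begin{proof}
We use induction on $e$. Constants, letters, sums and products are handled by the remarks before Lemma~\ref{lem:key}. For the star, the set $T=\hh(e^*)$ is closed and contains $\hh(e)$ and $\id$. So $e\cov T$, and $e^*=1+e^+\cov T$ by Lemma~\ref{lem:key}.
\end{proof}

\section{The Finite Model Property}\label{sec:fmp}

We can now show that a single finite algebra decides which expressions are provably below $f$.

\begin{theorem}\label{thm:criterion}
For all expressions $e$ and $f$, the following are equivalent.
\begin{enumerate}
\item $e\leqq_\G f$.
\item $\hh(e)\subseteq\hh(f)$ in $\K_f$.
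\item Every relation in $\hh(e)$ is accepting in the automaton of $f$.
\end{enumerate}
\end{theorem}
\begin{proof}
Since $\K_f\in\CA_\G$, (1) implies (2). By Lemma~\ref{lem:accepting}, (2) implies (3). Assume (3). By Lemma~\ref{lem:cover}, $e\leqq_\G\sum_{R\in\hh(e)}x_R$, where $x_R$ fits $R$. Each such $R$ relates some $p\in Q_0$ to $q_f$. So $x_R\leqq_\G\sol(p,q_f)\leqq_\G f$ by Lemma~\ref{lem:kleene}, and (1) follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fmp}]
If $e\not\equiv_\G f$, we may assume by symmetry that $e\leqq_\G f$ fails. Then $\hh(e)\ne\hh(f)$ in $\K_f$. This algebra lies in $\CA_\G$ and has $2^{2^{|Q|^2}}$ elements, where $|Q|\le n+1$.
\end{proof}

\begin{example}
Let $e=aaa^*$ and $f=(aa+aaa)^*$, so that the language of $e$ is contained in that of $f$. The automaton of $f$ has no loop of length one. If $\G$ is trivial, then $\hh(e)$ contains $\delta_a\delta_a\delta_a^\sharp=\emptyset$, which is not accepting. So Conway's identities do not prove $e\le f$.
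\end{example}

The known theorems are the special case in which there are no nontrivial wild groups.

\begin{corollary}[Palka, Kapp\'e, Krob]\label{cor:krob}
Let $\G$ be full. If $e=f$ holds in all finite KAs, or if $e$ and $f$ denote the same language, then $e\equiv_\G f$. In particular, $e=f$ then holds in all KAs.
\end{corollary}
\begin{proof}
Every $W\in\W$ is of the form $\{E\}$ with $E$ idempotent, and $W^\sharp=E$ by Lemma~\ref{lem:sharp}(2). So $X^*$ is the submonoid generated by $X$. Thus $\K_f$ is a finite KA, and $\hh(e)$ is the set of products $\delta_{a_1}\cdots\delta_{a_k}$ for words $a_1\cdots a_k$ in the language of $e$. Either premise gives $\hh(e)=\hh(f)$, so $e\leqq_\G f$ by Theorem~\ref{thm:criterion}. The converse inequality is symmetric.
\end{proof}

To evaluate expressions in $\K_f$ efficiently, we bound the nesting of $\sharp$. For $X\subseteq\Rel(Q)$, let $X_0$ be the submonoid generated by $X$. Let $X_{k+1}$ be the submonoid generated by $X_k$ and all $W^\sharp$ with $W\in\W$ and $W\subseteq X_k$.

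\begin{lemma}\label{lem:depth}
If $n=|Q|$, then $X^*=X_n$.
\end{lemma}
\begin{proof}
For an idempotent $E$, the relation $E\cap E^{-1}$ is an equivalence on $\{r:r\mathrel Er\}$. Let $\rk E\le n$ be the number of its classes. By Lemma~\ref{lem:sharp}(2), $p\mathrel Eq$ implies $p\mathrel Er\mathrel Er\mathrel Eq$ for some $r$. We make two observations.

First, if $E$ and $F$ are idempotent and $E=AFB$, then $\rk E\le\rk F$. Indeed, for each $r$ with $r\mathrel Er$ we can choose $s$ with $r\mathrel{AF}s\mathrel Fs\mathrel{FB}r$. If the choices for $r$ and $r'$ are $F$-equivalent, then $r$ and $r'$ are $E$-equivalent.

Second, let $F=W^\sharp$, and let $E$ be the idempotent power of some $w\in W$. We claim that $F=E$ or $\rk F<\rk E$. We have $F=EFE$ by Lemma~\ref{lem:sharp}(1). We also have $F\subseteq E$: for groups this is Lemma~\ref{lem:sharp}(2), and for singletons it holds because $w^\sharp\subseteq w^j$ for all $j\ge2n$. It follows that every $F$-class is an $E$-class. If the ranks agree, then $r\mathrel Er$ implies $r\mathrel Fr$, and so $E\subseteq EFE=F$.

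Call $F$ \emph{new at stage} $k\ge1$ if $F=W^\sharp\notin X_{k-1}$ for some $W\subseteq X_{k-1}$. We show by induction that $\rk F\le n-k$. For each $w\in W$, the idempotent power $E$ of $w$ lies in $X_{k-1}$, so $\rk F<\rk E$. This settles $k=1$. For $k\ge2$ we can choose $w\notin X_{k-2}$, since otherwise $F\in X_{k-1}$. Then $E$ has a factor that is new at stage $k-1$, so $\rk E\le n-k+1$. Thus nothing is new at stage $n+1$, which means that $X_n$ is closed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:complexity}]
\emph{Decidability.} A finite group is wild exactly when none of its simple quotients divides a member of $\G$. If divisibility is decidable, we can therefore compute $\K_f$ and apply Theorem~\ref{thm:criterion}. For the converse, it suffices to show that for simple $S$, the identity $\GI(S)$ holds in $\CA_\G$ exactly when $S$ divides a member of $\G$. One direction is Example~\ref{ex:conway}. If $S$ does divide a member, then $\G$ and $\G\cup\{S\}$ give the same algebras $\K_f$. By Theorem~\ref{thm:criterion} they prove the same equations, including $\GI(S)$.

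\emph{Upper bound.} Let $n=|Q|$. By Theorem~\ref{thm:criterion}, it is enough to test in polynomial space whether $R\in\hh(e)$. We recurse on $e$, and at a star we test membership in $X_n$ by recursion on the stage. The depth of the recursion is polynomial, so it remains to see that each level needs only polynomial space.

A relation takes $n^2$ bits, so for a product we can try all factorizations. Membership in a generated semigroup is reachability in a graph on $\Rel(Q)$, to which Savitch's algorithm applies. A group in $\Rel(Q)$ has at most $2^{n^2}$ elements, and hence is generated by at most $n^2$ of them. We can thus enumerate all candidates for $W$ by lists of generators. Using the membership test, we check whether $W$ is a group and compute $\bigcap W$ and $W^\sharp$.

It remains to test wildness. For finite $\G$, we look for a nontrivial homomorphism from $W$ to one of the finitely many groups $S$ that divide a member of $\G$. For the class of cyclic groups, we do the same with $S=\mathbb Z_m$ for $m\le2^{n^2}$. In both cases we try all values for the generators. A choice of values extends to a homomorphism exactly when the resulting pairs generate a subgroup of $W\times S$ that meets $\{1\}\times S$ trivially. This is again a reachability question.

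\emph{Lower bounds.} We use the encoding of Stockmeyer and Meyer~\cite{sm}. Consider a halting run of a fixed deterministic Turing machine in space $n$, written as a sequence of configurations of equal length over an alphabet $\Delta$. After the first configuration, each letter is determined by three adjacent letters one configuration earlier. We allow no letter at all if these three include a halting state. Let $g$ describe the words whose last letter violates this rule or is the first to deviate from the initial configuration. With the latter words written in nested form, $g$ has size $O(n)$. The words outside the language of $g\Delta^*$ are the prefixes of a single word $w$. This word contains exactly one letter carrying the accepting state if the run accepts, and none otherwise. Let $\Delta_0$ be the set of letters that do not carry the accepting state, and put
\[
f=g\Delta^*+\Delta_0^*.
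\]
The words over $\Delta$ missed by $f$ form the set $B$ of prefixes of $w$ that contain the accepting letter.

An induction on expressions shows that each word in the language of an expression is below that expression in every CA. Unfolding the star gives
\[
\Delta^*\equiv_\emptyset\sum_{|v|\le|w|}v+\sum_{|v|=|w|+1}v\Delta^*.
\]
In the second sum, $v\Delta^*\leqq_\emptyset g\Delta^*\Delta^*\leqq_\emptyset f$. Hence
\begin{equation}\label{eq:prefixes}
\Delta^*\leqq_\emptyset f+\sum_{v\in B}v.
\end{equation}
If the run rejects, then $\Delta^*\leqq_\G f$. If it accepts, this inequality fails in the KA of languages. This proves \textsc{pspace}-hardness.

Finally, take a machine that accepts after more than $2^n$ steps, and suppose that $\Delta^*\le f$ fails under some valuation in a CA $K$. By~\eqref{eq:prefixes}, $v\not\le f$ in $K$ for some $v\in B$. For $i<2^n$, write $v=u_iv_i$ with $|u_i|=i$. If $j\ne i$, then $u_jv_i$ has the accepting letter in the wrong position, so $u_jv_i\le f$. For $J\subseteq\{0,\dots,2^n-1\}$, it follows that $i\in J$ exactly when $(\sum_{j\in J}u_j)v_i\not\le f$ in $K$. These $2^{2^n}$ sums are therefore distinct in $K$.
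\end{proof}

\section{Beyond the group identities}\label{sec:failure}

We now prove Theorem~\ref{thm:failure}. The idea is to use a group identity that fails in $\CA_\G$ to disguise an invalid law as a valid one. Fix a finite simple group $S$ that divides no member of $\G$. Let $\Gamma$ and $J$ be the left and right sides of $\GI(S)$, written in variables $z_s$ for $s\in S$. Put $t(y,y')=yy'(y+y')$, and let $\mathcal V$ be the subvariety of $\CA_\G$ defined by
\begin{equation}\label{eq:bad}
\Gamma\cdot xyx'\cdot t(y,y')\;\le\;\Gamma\cdot xy'x'\cdot t(y,y')\;+\;J\cdot xyx'\cdot t(y,y').
\end{equation}
This holds in all KAs, where $\Gamma=J$. In $\mathcal V$, it allows us to replace $y$ by $y'$, up to an error term that begins with $J$.

Let $H$ be a group with a finite monoid presentation, with generators $\Delta$ and relations $u_i=v_i$ for $1\le i\le k$. We assume that each relation is listed in both directions, and that $\Delta$ is disjoint from the $z_s$. Put $t_i=t(u_i,v_i)$ and $\tau=t_1\cdots t_k$. For words $w,w'$ over $\Delta$, consider the inequality
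\begin{equation}\label{eq:test}
\Gamma w\tau\le\Gamma w'\tau+J\Delta^*\tau.
\end{equation}

\begin{lemma}\label{lem:derive}
If $w=w'$ in $H$, then~\eqref{eq:test} holds in $\mathcal V$. If $w=w'$ in every finite quotient of $H$, then~\eqref{eq:test} holds in every finite member of $\mathcal V$.
\end{lemma}
\begin{proof}
Fix a valuation in some $K\in\mathcal V$. Let $\approx$ be the least congruence on words over $\Delta$ that contains the relations of $H$ and identifies words with the same value in $K$. The quotient by $\approx$ is a quotient of $H$, and it is finite if $K$ is. In both cases, then, $w\approx w'$. So $w$ and $w'$ are joined by a chain of words, in which each step either preserves the value in $K$ or leads from $pu_iq$ to $pv_iq$. For a step of the second kind, use~\eqref{eq:bad} with $x=p$, $y=u_i$, $y'=v_i$ and $x'=qt_1\cdots t_{i-1}$, and multiply on the right by $t_{i+1}\cdots t_k$. Since $pu_iq\le\Delta^*$, we obtain
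\[
\Gamma\,pu_iq\,\tau\le\Gamma\,pv_iq\,\tau+J\Delta^*\tau.
\]
Combining these inequalities along the chain gives~\eqref{eq:test}.
\end{proof}

\begin{lemma}\label{lem:refute}
If $w\ne w'$ in $H$, then~\eqref{eq:test} fails in a member of $\mathcal V$.
\end{lemma}
\begin{proof}
Let $M=H\times(S\cup\{\gamma\})$, with $\gamma$ absorbing. Let $\W$ have the single member $\{1\}\times S$, and put $(\{1\}\times S)^\sharp=(1,\gamma)$. This is a frame: if $ab=(1,1)$, then $a$ and $b$ are mutually inverse, so conjugation by them fixes both $\{1\}\times S$ and $(1,\gamma)$. Hence $\Pow(M)\in\CA_\G$.

For $X\subseteq M$, let $X^\circ=X\cap(H\times S)$ and $X^\gamma=\{g:(g,\gamma)\in X\}$. The star of $X$ is the submonoid generated by $X$, with $(1,\gamma)$ added as a generator if the submonoid generated by $X$ contains $\{1\}\times S$. So $X\mapsto X^\circ$ is a homomorphism to the KA of subsets of $H\times S$. In particular, $\Gamma^\circ=J^\circ$ under every valuation.

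Call $X$ \emph{large} if $|X^\gamma|\ge2$. Put $X\sim Y$ if $X=Y$, or if $X^\circ=Y^\circ$ and both sets are large. If $X$ is large, then so are $X\cup Z$ and $X^*$. Because $H$ is a group, so are $XZ$ and $ZX$ for nonempty $Z$. Thus $\sim$ is a congruence, and $K=\Pow(M)/{\sim}$ lies in $\CA_\G$.

We check that $K$ satisfies~\eqref{eq:bad}. Assign subsets of $M$ to the variables, and write the inequality as $U\le V+V'$, where
\[
U=\Gamma xyx'yy'(y+y'),\qquad V=\Gamma xy'x'yy'(y+y').
\]
Since $U^\circ=V'^\circ$, it suffices to show that $V$ is large or $U^\gamma\subseteq V^\gamma$. We may assume that $U^\gamma\ne\emptyset$. Then $\Gamma,x,x',y,y'$ are nonempty, and one of them has an element with second component $\gamma$. Hence $(\Gamma xy'x'yy')^\gamma\ne\emptyset$. If two elements of $y\cup y'$ have different first components, the last factor of $V$ makes $V$ large. Otherwise, all elements of $y\cup y'$ have the same first component. Write an element $(g,\gamma)$ of $U$ as a product of seven factors, and let $r\in y$ be the third. Replace the third factor by any element of $y'$, and, if $r$ has second component $\gamma$, replace the fifth factor by $r$. The new product lies in $V$ and still equals $(g,\gamma)$. So $K\in\mathcal V$.

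Now interpret each $a\in\Delta$ as $\{(a,1)\}$ and each $z_s$ as $\{(1,s)\}$. Then $\Gamma=\{1\}\times(S\cup\{\gamma\})$. As in Example~\ref{ex:conway}, $J\subseteq\{1\}\times S$. We also have $\Delta^*\subseteq H\times\{1\}$. Since $u_i=v_i$ in $H$, the value of $\tau$ is a singleton $\{(g,1)\}$. The two sides $X$ and $Y$ of~\eqref{eq:test} thus have $X^\gamma=\{wg\}$ and $Y^\gamma=\{w'g\}$. So $X\cup Y$ is large while $Y$ is not, and $X\not\le Y$ in $K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:failure}]
The variety $\mathcal V$ does not depend on $H$. By the two lemmas, \eqref{eq:test} holds in $\mathcal V$ exactly when $w=w'$ in $H$. Taking a finitely presented group with undecidable word problem~\cite[Chapter~12]{rotman} shows that the equational theory of $\mathcal V$ is undecidable. Next, let $H$ be Higman's finitely presented infinite group without nontrivial finite quotients~\cite{higman}, and take any $w\ne w'$ in $H$. Then~\eqref{eq:test} holds in all finite members of $\mathcal V$, but not in $\mathcal V$.
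\end{proof}

\section{Discussion}\label{sec:discussion}

We close with three questions that our results do not settle.

\paragraph{Identities that lift to matrices}
The identity~\eqref{eq:bad} is imposed only on elements of an algebra, and our model for it is built from a group, where cancellation is available. One could instead require each added identity to hold for all square matrices as well. We do not know whether every variety of CAs that is closed under forming matrix algebras has the FMP.

\paragraph{Semirings without idempotence}
Conway's identities also govern weighted automata~\cite{be09}. Covering an expression by a set of relations forgets multiplicities, so our method says nothing about Conway semirings in general. For semirings with arbitrary fixed point operators rather than just a star, many equational theories are undecidable~\cite{ddk}.

\paragraph{Size of countermodels}
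Theorems~\ref{thm:fmp} and~\ref{thm:complexity} place the worst-case size of a smallest countermodel between $2^{2^{\Omega(n)}}$ and $2^{2^{O(n^2)}}$. We have not determined the inner exponent, which may depend on $\G$.

\end{document}
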